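\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assum}{Assumption}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lo}{\underline{p}}
\newcommand{\hi}{\overline{p}}
\newcommand{\rd}{\partial^{+}}

\title{Same Price, Same Response:\\ A Short Proof of the Welfare-Monotonicity Theorem\\ for Price Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farboodi, Haghpanah, and Shourideh characterize the families of demand curves for which a monopolist's information always raises welfare or always lowers it. Their proof rests on strong duality for Bayesian persuasion. We give a self-contained proof that uses one-variable calculus and Jensen's inequality. If welfare is monotone in information, markets with the same price must respond alike to a change in their composition. This is a scalar linear differential equation, and solving it shows that two demand curves span the whole family. The reduction to two demand curves needs no second derivatives.
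\end{abstract}

\section{Introduction}

A seller who learns about her customers can charge them different prices, and outsiders can seldom see what she has learned. It is therefore useful to know when the welfare effect of consumer data has the same sign whatever the data contain.

\citet{FHS25}, henceforth FHS, answer this question for a monopolist who observes signals about consumer types, each type having its own demand curve. By their Theorem~1, welfare is monotone in information exactly when three conditions hold. Each type's monopoly price lies in every type's price range. Each demand curve is a nonnegative combination of two extreme ones. And an explicit function of those two curves is monotone.

The hard part is the necessity of the second, spanning, condition. FHS write a linear program over joint distributions of prices and types for each prior, and apply the strong duality theorem of \citet{KCW25}. They assemble the multipliers into a function of two prices and compute its diagonal from each pair of types. A separate lemma, which tracks four coefficient functions, shows that these computations conflict when spanning fails. This paper replaces that chain with a direct argument.

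\paragraph{The argument.} Take two segments that are charged the same price, so that merging them changes nothing. Exchange a few low-type consumers in the first for high-type consumers in the second. The merged market stays the same, while the price rises in one segment and falls in the other. To first order, the welfare effect in each segment is proportional to its quantity times its price change. If the two effects do not cancel, then the exchange and its reverse produce one split that is better than merging and one that is worse. So if welfare is monotone, quantity times price response depends on a market only through its price. This is a first-order linear differential equation, shared by all types. Any two of its solutions are proportional, and spanning follows.

\paragraph{The scope.} We prove all of Theorem~1 of FHS: prior-freeness and both of its statements, in both directions, for every welfare weight, and for finite or infinite type spaces. Two regularity points have to be made explicit. A monopoly price is not at the kink where its demand curve starts to fall, and, with infinitely many types, demand depends continuously on the type. Section~\ref{sec:discussion} shows that the statement is false if either is dropped. The quantitative bounds in Theorem~2 of FHS are a separate result, which we neither use nor revisit.

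Section~\ref{sec:model} sets up the model. Section~\ref{sec:result} states the theorem and the lemmas that prove it, and Section~\ref{sec:conc} concludes. Complete proofs are in the Appendix.

\subsection{Related Literature}

The theorem sits between the classical comparison of uniform pricing with full segmentation \citep{P20,ACV10} and the study of all segmentations begun by \citet{BBM15}. More recently, \citet{K26} characterizes when public information about a common state helps consumers. In that model, posterior demand has two parameters by assumption, so the necessity of spanning does not arise. We know of no proof of the theorem other than the one in FHS.

Several of our ingredients are borrowed. The link between the value of information and convexity in beliefs comes from \citet{B53} and \citet{KG11}. The derivative computed in Lemma~\ref{lem:two} is that of FHS. They also identify the two obstructions used in Lemma~\ref{lem:inclusion}, a price that jumps and a price that sticks at a kink.

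The closest antecedent of our main step is in \citet{KCW25}. For smooth persuasion problems, their Theorem~1 implies through duality that optimal posteriors with the same action share a multiplier. They explain their Theorem~2, on the twist condition, by moving mass between two such posteriors, and the exchange described above is a version of that idea. In the present model, their twist determinant is a multiple of the Wronskian of three revenue curves. Passing from a vanishing Wronskian to linear dependence is a classical problem \citep{Bo00}, and Lemma~2 of FHS is an argument of that kind. Our contribution is to obtain the identity from a single convexity inequality, and to choose a variable in which it is a first-order equation. Convexity then supplies the derivatives that the equation needs.

\section{Model}\label{sec:model}

The model is that of FHS. A monopolist has zero cost. Consumer types lie in a compact subset $\Theta$ of a normed space and have a full-support prior $\mu_0$. At price $p\ge 0$, type $\theta$ demands $D(p,\theta)\ge0$ and yields revenue $R(p,\theta)=pD(p,\theta)$. The family of demand curves is $\mathcal D$.

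\begin{assum}\label{ass:1}
Each type has an interval $I(\theta)=[\lo(\theta),\hi(\theta)]$, with $0\le\lo(\theta)<\hi(\theta)\le\infty$, such that:
\begin{enumerate}
\item On $I(\theta)$, demand is differentiable with $D_p<0$, and revenue is strictly concave.
\item Demand equals $D(\lo(\theta),\theta)$ below $I(\theta)$ and zero above it.
\item $R_p(p(\theta),\theta)=0$ at some $p(\theta)\in I(\theta)$, called the monopoly price of $\theta$.
\end{enumerate}
\end{assum}

Revenue has slope $D(\lo(\theta),\theta)>0$ up to $\lo(\theta)$, so we read the third item as entailing $p(\theta)>\lo(\theta)$. We allow $p(\theta)=\hi(\theta)$, with the derivative taken from the left.

\begin{assum}\label{ass:2}
If $\theta_n\to\theta$, then $\int_0^\infty|D(p,\theta_n)-D(p,\theta)|\dd p\to0$.
\end{assum}

This is vacuous when $\Theta$ is finite. FHS do not list a continuity condition, but the duality theorem they apply assumes smoothness in the type. Assumption~\ref{ass:2} lets the intervals move with the type and lets demand jump at $\hi(\theta)$. For uniformly bounded demands and intervals, it follows from convergence at almost every price.

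Fix $\alpha\in(0,1]$. Consumer surplus and weighted surplus are
\[
CS(p,\theta)=\int_p^\infty D(z,\theta)\dd z,\qquad V(p,\theta)=\alpha\, CS(p,\theta)+(1-\alpha)R(p,\theta).
\]
For a signed measure $m$ on $\Theta$, write $D_m(p)=\int D(p,\theta)\dd m(\theta)$, and define $R_m$, $CS_m$, and $V_m$ in the same way. The subscript $\theta$ stands for the point mass $\delta_\theta$. Primes denote price derivatives, so
\begin{equation}\label{eq:Vprime}
V_m'=-\alpha D_m+(1-\alpha)R_m'.
\end{equation}

A \emph{market} is a probability measure $\mu$ on $\Theta$, and it is \emph{finite} if its support is finite. The seller charges a price $p(\mu)$ that maximizes $R_\mu$, using any fixed tie-breaking rule. The resulting welfare is
\[
W(\mu)=V_\mu(p(\mu)).
\]
A \emph{segmentation} is a distribution $\sigma$ over markets with mean $\mu_0$, and its welfare is $\int W\dd\sigma$.

Assumption~\ref{ass:1} has some immediate consequences. First, $\hi(\theta)$ is finite, since otherwise revenue would become negative. Second, $R_\theta$ is continuous and concave on $[0,\hi(\theta)]$. Being concave and differentiable on $I(\theta)$, it is continuously differentiable there. Third, $R_\theta$ rises strictly up to $p(\theta)$ and then falls strictly for as long as it is positive. Hence every optimal price of a market lies between the lowest and highest monopoly prices of its types.

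\section{The Welfare-Monotonicity Characterization}\label{sec:result}

A segmentation $\sigma$ \emph{refines} $\tilde\sigma$ if there are random markets $\mu\sim\sigma$ and $\tilde\mu\sim\tilde\sigma$ with $\mathbb E[\mu\mid\tilde\mu]=\tilde\mu$.

\begin{defn}
The pair $(\mathcal D,\mu_0)$ satisfies $\alpha$-IMB (information is monotonically bad) if refining a segmentation never raises its welfare. It satisfies $\alpha$-IMG (information is monotonically good) if refining a segmentation never lowers its welfare.
\end{defn}

Choose any types $\theta_L$ and $\theta_H$ with the lowest and highest monopoly prices, $p_L$ and $p_H$.\footnote{They exist because $p(\theta)$ is continuous, by the limit argument in the proof of Lemma~\ref{lem:curvature}.} We abbreviate them to $L$ and $H$ in subscripts and put $J=[p_L,p_H]$. There is \emph{partial inclusion} if every monopoly price lies in every $I(\theta)$, that is, if $J\subseteq I(\theta)$ for all $\theta$.

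\begin{thm}[\textbf{FHS, Theorem 1}]\label{thm:main}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, neither $\alpha$-IMB nor $\alpha$-IMG depends on the choice of full-support prior. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\mathcal D$ satisfies $\alpha$-IMB ($\alpha$-IMG) if and only if all of the following hold.
\begin{enumerate}[label=(\Alph*)]
\item There is partial inclusion.
\item For some $f_1,f_2:\Theta\to\mathbb R_+$, every type satisfies $D_\theta=f_1(\theta)D_L+f_2(\theta)D_H$ on $J$.
\item The family $\{D_L,D_H\}$ satisfies $\alpha$-IMB ($\alpha$-IMG).
\end{enumerate}
\item The family $\{D_L,D_H\}$ satisfies $\alpha$-IMB ($\alpha$-IMG) if and only if it has partial inclusion and
\begin{equation}\label{eq:main}
V_H-V_L+\frac{V_L'-\frac{R_L'}{R_H'}V_H'}{R_L''-\frac{R_L'}{R_H'}R_H''}\,(R_L'-R_H')
\end{equation}
defines a weakly decreasing (increasing) function on $(p_L,p_H)$.
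\end{enumerate}
\end{thm}

Statement (ii) presupposes that $R_L$ and $R_H$ are twice differentiable inside their intervals, and we assume this for (ii) only. We do not assume that the denominator in \eqref{eq:main} is nonzero, since either monotonicity property implies it.

If $p_L=p_H$, all markets have the same price and all segmentations have the same welfare. Conditions (A)--(C) then hold, with $f_1(\theta)=D_\theta(p_L)/D_L(p_L)$ and $f_2=0$, and the condition on \eqref{eq:main} is vacuous. \emph{From now on, $p_L<p_H$.}

Much of the proof compares welfare with its value at a frozen price $p$:
\[
G_p(\mu)=W(\mu)-V_\mu(p).
\]
The function $G_p$ vanishes on markets priced at $p$. It differs from $W$ by a linear function of $\mu$, so it is concave or convex whenever $W$ is.

\subsection{Two Demand Curves}

Assume partial inclusion in this subsection. All revenue curves are then strictly concave on $J$, so every market has a unique optimal price. For a finite market $\mu$, this price is the unique zero of $R_\mu'$ in $J$. Derivatives at the endpoints of $J$ are taken from inside.

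Let $\rho=\delta_H-\delta_L$, the direction that replaces low types by high types. On $J$ we have $R_L'\le0\le R_H'$, and the two never vanish together, so $R_\rho'>0$. For a finitely supported signed measure $m$, define
\begin{equation}\label{eq:t}
t_m(q)=-\frac{R_m'(q)}{R_\rho'(q)},\qquad\text{so that}\qquad R_m'+t_mR_\rho'=0\quad\text{on }J.
\end{equation}
Thus $t_m(q)$ is the mass to move from $\theta_L$ to $\theta_H$ to make $q$ satisfy the first-order condition. It is continuous in $q$ and linear in $m$, and $t_\rho=-1$.

The first lemma says that a small price change costs welfare in proportion to the quantity sold. We write $\rd$ for the right derivative.

\begin{lem}\label{lem:response}
Assume partial inclusion. Let $\mu$ be a finite market with positive mass on $\theta_L$ and $\theta_H$, so that $p=p(\mu)\in(p_L,p_H)$. Put $g_\mu(t)=G_p(\mu+t\rho)$. If $g_\mu$ is concave or convex near $0$, then $\rd g_\mu(0)$ is finite and negative, and $t_\mu$ has the right derivative
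\begin{equation}\label{eq:response}
\rd t_\mu(p)=-\frac{\alpha D_\mu(p)}{\rd g_\mu(0)}>0.
\end{equation}
\end{lem}

Let $w(x)=W((1-x)\delta_L+x\delta_H)$. The expression \eqref{eq:main} is the slope of $w$, indexed by price.

\begin{lem}\label{lem:two}
Assume partial inclusion. Then $w$ is continuous on $[0,1]$. If $R_L$ and $R_H$ are twice differentiable on $(p_L,p_H)$, then $w$ is concave (convex) if and only if \eqref{eq:main} defines a weakly decreasing (increasing) function there.
\end{lem}

\subsection{Reduction from Many Demand Curves to Two}

\subsubsection{Step 1: From Refinements to Curvature}

Splitting one segment in two tests the curvature of $W$. With finitely many types, every market can occur as a segment. With infinitely many, we replace each type by a small neighborhood of it.

\begin{lem}\label{lem:curvature}
If $(\mathcal D,\mu_0)$ satisfies $\alpha$-IMB ($\alpha$-IMG), then
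\[
W(\lambda\mu+(1-\lambda)\nu)\ \ge\ (\le)\ \lambda W(\mu)+(1-\lambda)W(\nu)
\]
whenever $\lambda\in[0,1]$ and each of the three markets is finite and has a unique optimal price.
\end{lem}

\subsubsection{Step 2: Partial Inclusion}

If two types violate partial inclusion, then as their shares vary the price either jumps or sticks at some level $k$. A jump makes $W$ discontinuous. A sticking price makes $G_k$ positive, then zero on an interval, then negative. Each pattern rules out both concavity and convexity.

\begin{lem}\label{lem:inclusion}
Each of $\alpha$-IMB and $\alpha$-IMG implies (A).
\end{lem}

\subsubsection{Step 3: Spanning}

Among the markets on three types, those priced at $p$ form a line segment on which $G_p$ vanishes. A concave or convex function that vanishes on a segment has the same directional derivatives at all interior points of that segment. So the denominator in \eqref{eq:response} depends only on $p$, and \eqref{eq:response} becomes the differential equation of the introduction.

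\begin{lem}\label{lem:span}
Each of $\alpha$-IMB and $\alpha$-IMG implies (B).
\end{lem}

Conversely, under (A) and (B), every market looks to the seller like a rescaled mixture of $\theta_L$ and $\theta_H$, so $W$ inherits the curvature of $w$.

\begin{lem}\label{lem:suff}
If (A) and (B) hold and $w$ is concave (convex), then $\alpha$-IMB ($\alpha$-IMG) holds for every prior.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:curvature}--\ref{lem:suff}, $(\mathcal D,\mu_0)$ satisfies $\alpha$-IMB ($\alpha$-IMG) if and only if (A) and (B) hold and $w$ is concave (convex). These conditions do not involve $\mu_0$, which proves prior-freeness. Now apply the same equivalence to $\{D_L,D_H\}$, for which (B) is automatic. It says that (C) holds if and only if this family has partial inclusion and $w$ is concave (convex). This gives (i) and, with Lemma~\ref{lem:two}, gives (ii).
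\end{proof}

\subsection{Discussion of the Assumptions}\label{sec:discussion}

Two examples show why the regularity points in Section~\ref{sec:model} cannot be left out.

\begin{example}[\textbf{A monopoly price at the kink}]
Suppose that Assumption~\ref{ass:1} were read as allowing $p(\theta)=\lo(\theta)$, with a zero right derivative. Let $D_L(p)=1-p$ on $[0,1]$ and $D_H(p)=2-p$ on $[1,2]$. Partial inclusion fails because $p_L=\frac12<1$. If the share of $\theta_H$ is $x\le\frac12$, then price, profit, and consumer surplus are
\[
\frac1{2(1-x)},\qquad \frac1{4(1-x)},\qquad \frac12+x-\frac3{8(1-x)}.
\]
If $x\ge\frac12$, they are $1$, $x$, and $x/2$. For $\alpha=\frac25$ this gives $w(x)=\frac15\max\{1+2x,\,4x\}$, which is convex. So $\alpha$-IMG holds without (A).
\end{example}

We use $p(\theta)>\lo(\theta)$ only to rule out convexity in the second case of Lemma~\ref{lem:inclusion}. Under the one-sided reading, our proof therefore still gives every claim about $\alpha$-IMB, and every claim about $\alpha$-IMG for families with partial inclusion.

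\begin{example}[\textbf{Discontinuity in the type}]
Let the prior be uniform on $\Theta=[0,1]$. Give each type $\theta>0$ the demand $1-p$ on $[0,1]$, and give type $0$ the demand $1-p/4$ on $[0,4]$. Partial inclusion fails because type $0$ has monopoly price $2$. But in any segmentation, almost every market puts no mass on type $0$. All segmentations thus have the same welfare, and both properties hold.
\end{example}

\section{Conclusions}\label{sec:conc}

The characterization of FHS follows from comparing welfare with its value at a frozen price. Monotonicity in information makes this difference concave or convex. As a result, the price cannot jump or stick, and markets that share a price respond alike when high types replace low types. The last property confines the demand curves to the cone spanned by two of them, and what remains is the curvature of a function of one variable.

\begin{thebibliography}{9}

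\bibitem[Aguirre et al.(2010)]{ACV10}
Aguirre, I., S. Cowan, and J. Vickers (2010). ``Monopoly Price Discrimination and Demand Curvature.'' \emph{American Economic Review} 100(4), 1601--1615.

\bibitem[Bergemann et al.(2015)]{BBM15}
Bergemann, D., B. Brooks, and S. Morris (2015). ``The Limits of Price Discrimination.'' \emph{American Economic Review} 105(3), 921--957.

\bibitem[Blackwell(1953)]{B53}
Blackwell, D. (1953). ``Equivalent Comparisons of Experiments.'' \emph{Annals of Mathematical Statistics} 24(2), 265--272.

\bibitem[B\^ocher(1900)]{Bo00}
B\^ocher, M. (1900). ``On Linear Dependence of Functions of One Variable.'' \emph{Bulletin of the American Mathematical Society} 7, 120--121.

\bibitem[Farboodi, Haghpanah, and Shourideh(2025)]{FHS25}
Farboodi, M., N. Haghpanah, and A. Shourideh (2025). ``Good Data and Bad Data: The Welfare Effects of Price Discrimination.'' arXiv:2502.03641.

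\bibitem[Kamenica and Gentzkow(2011)]{KG11}
Kamenica, E., and M. Gentzkow (2011). ``Bayesian Persuasion.'' \emph{American Economic Review} 101(6), 2590--2615.

\bibitem[Kolotilin et al.(2025)]{KCW25}
Kolotilin, A., R. Corrao, and A. Wolitzky (2025). ``Persuasion and Matching: Optimal Productive Transport.'' \emph{Journal of Political Economy} 133(4), 1334--1381. Theorem numbers refer to arXiv:2311.02889.

\bibitem[Kuwahara(2026)]{K26}
Kuwahara, K. (2026). ``When Public Information Helps Consumers.'' arXiv:2601.04942.

\bibitem[Pigou(1920)]{P20}
Pigou, A. C. (1920). \emph{The Economics of Welfare}. London: Macmillan.

\end{thebibliography}

\appendix
\begin{center}{\Large\bf Appendix}\end{center}

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:response}}

The number $t_\mu(q)$ has the sign of $q-p$ and tends to $0$ as $q\to p$. For $q$ near $p$, the measure $\nu=\mu+t_\mu(q)\rho$ is a market, and its price is $q$ by \eqref{eq:t}. By the mean value theorem, for some $z$ between $p$ and $q$,
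\begin{equation}\label{eq:limit}
\frac{g_\mu(t_\mu(q))}{q-p}=\frac{V_\nu(q)-V_\nu(p)}{q-p}=V_\mu'(z)+t_\mu(q)V_\rho'(z)\ \longrightarrow\ -\alpha D_\mu(p)<0
\end{equation}
as $q\to p$. The limit uses \eqref{eq:Vprime} and $R_\mu'(p)=0$.

Hence $g_\mu(t)/t<0$ for some arbitrarily small $t$ of each sign. Since $g_\mu$ is concave or convex near $0$, the derivative $\rd g_\mu(0)$ exists and is finite. As $g_\mu(0)=0$, it is at most $g_\mu(t)/t$ for $t>0$ in the convex case, and for $t<0$ in the concave case. So it is negative. To obtain \eqref{eq:response}, divide \eqref{eq:limit} by $g_\mu(t_\mu(q))/t_\mu(q)$, which tends to $\rd g_\mu(0)$ as $q\downarrow p$. \qed

\subsection{Proof of Lemma~\ref{lem:two}}

The function $t_L$ maps $J$ continuously into $[0,1]$, with $t_L(p_L)=0$ and $t_L(p_H)=1$. It is injective because the market $\delta_L+t_L(q)\rho$ has the unique price $q$. So it is an increasing homeomorphism onto $[0,1]$, and $w$ is continuous because
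\begin{equation}\label{eq:w}
w\circ t_L=V_L+t_LV_\rho.
\end{equation}

Now assume twice differentiability. Fix $p\in(p_L,p_H)$, and put $x=t_L(p)$ and $\mu=\delta_L+x\rho$. Differentiating \eqref{eq:t} gives $t_L'(p)=-R_\mu''(p)/R_\rho'(p)$. Since $x/(1-x)=-R_L'(p)/R_H'(p)$, the numerator and denominator in \eqref{eq:main} are $V_\mu'(p)/(1-x)$ and $R_\mu''(p)/(1-x)$. So \eqref{eq:main} is defined at $p$ exactly when $t_L'(p)\neq0$. It then equals
\[
V_\rho(p)+\frac{V_\mu'(p)}{t_L'(p)},
\]
which is $w'(x)$ by \eqref{eq:w}. Thus, when \eqref{eq:main} is defined throughout $(p_L,p_H)$, it is weakly decreasing (increasing) if and only if $w$ is concave (convex).

Finally, if $w$ is concave or convex, then so is $g_\mu$. Since $t_\mu=t_L-x$, Lemma~\ref{lem:response} gives $t_L'(p)>0$. So \eqref{eq:main} is indeed defined at every $p\in(p_L,p_H)$. \qed

\subsection{Proof of Lemma~\ref{lem:curvature}}

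First let $\mu$ and $\nu$ be any markets bounded above by a multiple of $\mu_0$, and let $m=\lambda\mu+(1-\lambda)\nu$. Then $\mu_0=\epsilon m+(1-\epsilon)\tilde m$ for some $\epsilon\in(0,1)$ and some market $\tilde m$. Splitting $m$ into $\mu$ and $\nu$ refines this segmentation, which gives the inequality. If $\Theta$ is finite, the proof is complete.

In general, given a finite market $\mu$, form $\mu^n$ by replacing each $\delta_\theta$ in it with $\mu_0$ conditioned on the ball of radius $1/n$ around $\theta$. This operation commutes with mixing, and $\mu^n$ is bounded by a multiple of $\mu_0$. So it suffices to show that $W(\mu^n)\to W(\mu)$ when $\mu$ has a unique optimal price $p$.

By Assumption~\ref{ass:2}, $\epsilon_n=\int_0^\infty|D_{\mu^n}-D_\mu|\to0$. Choose $s_n\in(0,1)$ with $s_n\to1$ and $\eta_n=\epsilon_n/(1-s_n)\to0$. Demand is weakly decreasing, so integrating the two demand curves over $[s_nq,q]$ gives, for every $q$,
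\[
s_nR_\mu(q)\le R_{\mu^n}(s_nq)+\eta_n,\qquad s_nR_{\mu^n}(q)\le R_\mu(s_nq)+\eta_n.
\]
Let $p_n=p(\mu^n)$. These inequalities and the optimality of $p_n$ and $p$ imply
\[
s_n^2R_\mu(p)-2\eta_n\ \le\ s_nR_{\mu^n}(p_n)-\eta_n\ \le\ R_\mu(s_np_n)\ \le\ R_\mu(p).
\]
So $R_{\mu^n}(p_n)$ and $R_\mu(s_np_n)$ both tend to $R_\mu(p)>0$. The function $R_\mu$ is upper semicontinuous, vanishes at high prices, and has the unique maximizer $p$. Hence $s_np_n\to p$, and so $p_n\to p$. Consumer surplus also converges, because $|CS_{\mu^n}-CS_\mu|\le\epsilon_n$ and $CS_\mu$ is continuous. \qed

\subsection{Proof of Lemma~\ref{lem:inclusion}}

If (A) fails, there are types $\ell$ and $h$ with monopoly prices $p_\ell<p_h$ such that $\hi(\ell)<p_h$ or $p_\ell<\lo(h)$. Let $\mu_x=(1-x)\delta_\ell+x\delta_h$. All optimal prices of $\mu_x$ lie in $[p_\ell,p_h]$.

\paragraph{The price jumps.} Suppose $\hi(\ell)<p_h$. For $x<1$, revenue is strictly concave on $[p_\ell,\hi(\ell)]$, and above that interval it equals $xR_h$. So the only candidate prices are the unique best price in $[p_\ell,\hi(\ell)]$ and $p_h$. The revenue advantage of the former is
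\[
A(x)=\max_{q\in[p_\ell,\hi(\ell)]}\Big\{(1-x)R_\ell(q)-x\big(R_h(p_h)-R_h(q)\big)\Big\}.
\]
This is continuous and strictly decreasing, with $A(0)>0>A(1)$. Let $x^*\in(0,1)$ be its zero. The optimal price is unique for $x\neq x^*$.

Profit, $xR_h(p_h)+\max\{A(x),0\}$, is continuous in $x$. Consumer surplus is at least $x\,CS_h(\hi(\ell))$ for $x<x^*$ and equals $x\,CS_h(p_h)$ for $x>x^*$, where $CS_h(\hi(\ell))>CS_h(p_h)$. So the bounded function $x\mapsto W(\mu_x)$ jumps down at $x^*$, and its chord slope over $[x,y]$ tends to $-\infty$ as $x\uparrow x^*$ and $y\downarrow x^*$. Under either property, however, Lemma~\ref{lem:curvature} places this slope between the chord slopes over $[0,x]$ and $[y,1]$, which stay bounded. This is a contradiction.

\paragraph{The price sticks.} Otherwise $p_\ell<k<p_h\le\hi(\ell)$, where $k=\lo(h)$. For $x<1$, revenue is strictly concave on $[p_\ell,p_h]$, so every $\mu_x$ has a unique optimal price. We have
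\[
R_\ell'(k)<0<R_h'(k+)<R_h'(k-),
\]
because $R_h'(k+)-R_h'(k-)=kD_h'(k+)<0$. So $R_{\mu_x}'(k-)$ and $R_{\mu_x}'(k+)$ are strictly increasing in $x$, and they vanish at points $x_-$ and $x_+$, respectively, with $0<x_-<x_+<1$.
\begin{itemize}
\item For $x<x_-$, the price is below $k$. Compared with $k$, it gives more consumer surplus and at least as much profit, so $G_k(\mu_x)>0$.
\item For $x\in[x_-,x_+]$, the price is $k$, so $G_k(\mu_x)=0$.
\item For $x>x_+$, the price is above $k$. On $(k,p_h)$, equation \eqref{eq:Vprime} gives
\[
V_{\mu_x}'\le-\alpha xD_h(p_h)+(1-\alpha)R_{\mu_x}'(k+).
\]
For $x$ close to $x_+$ the right side is negative, so $G_k(\mu_x)<0$.
\end{itemize}
A convex function that vanishes on a nondegenerate interval is nowhere negative, and a concave one is nowhere positive. So $x\mapsto G_k(\mu_x)$ is neither, contradicting Lemma~\ref{lem:curvature}. \qed

\subsection{Proof of Lemma~\ref{lem:span}}

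Condition (B) is trivial for $\theta_L$ and $\theta_H$. Fix another type $\theta$, and identify signed measures on $\{\theta_L,\theta,\theta_H\}$ with $\mathbb R^3$. By Lemmas~\ref{lem:curvature} and~\ref{lem:inclusion}, there is partial inclusion, and $W$ is concave or convex on the triangle of markets on these types.

\paragraph{Same price, same response.} Fix $p\in(p_L,p_H)$, and let $M$ be the set of markets in the interior of the triangle that have price $p$. Since $R_L'(p)<0<R_H'(p)$, the set $M$ is a nonempty open segment. Its linear span is the plane $\{m\in\mathbb R^3:R_m'(p)=0\}$.

Given $\mu,\tilde\mu\in M$, write $\tilde\mu=\lambda\mu+(1-\lambda)\nu$ with $\nu\in M$ and $\lambda\in(0,1)$. Since $G_p(\nu)=0$, convexity gives, for small $t$,
\[
g_{\tilde\mu}(\lambda t)=G_p\big(\lambda(\mu+t\rho)+(1-\lambda)\nu\big)\le\lambda g_\mu(t).
\]
Hence $\rd g_{\tilde\mu}(0)\le\rd g_\mu(0)$. Concavity gives the reverse inequality. In either case, exchanging $\mu$ and $\tilde\mu$ shows that $\rd g_\mu(0)$ is constant on $M$. By \eqref{eq:response} and $R_\mu(p)=pD_\mu(p)$, there is a number $c(p)$ such that
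\[
\rd t_\mu(p)=c(p)R_\mu(p)\qquad\text{for all }\mu\in M.
\]
By linearity, the right derivative exists and obeys this formula on the whole plane spanned by $M$. For any $m\in\mathbb R^3$, that plane contains $\mu=m+t_m(p)\rho$, for which $t_\mu=t_m-t_m(p)$. Since $p$ was arbitrary,
\begin{equation}\label{eq:ode}
\rd t_m=c\,\pi_m\quad\text{on }(p_L,p_H),\qquad\text{where }\pi_m=R_m+t_mR_\rho.
\end{equation}

\paragraph{Solving the equation.} By \eqref{eq:t} and \eqref{eq:ode},
\[
\rd\pi_m=(R_m'+t_mR_\rho')+R_\rho\,\rd t_m=cR_\rho\,\pi_m.
\]
Also $\pi_L=(1-t_L)R_L+t_LR_H>0$. So $\pi_\theta/\pi_L$ is continuous with zero right derivative, and is therefore a constant $a$.\footnote{Let $f$ be continuous with $\rd f=0$. For $\epsilon>0$, the function $f(z)+\epsilon z$ can attain its maximum on $[z_1,z_2]$ only at $z_2$. Letting $\epsilon\to0$ gives $f(z_1)\le f(z_2)$, and the same argument applies to $-f$.} By \eqref{eq:ode}, $at_L-t_\theta$ is likewise a constant $b$. Hence
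\[
R_\theta=\pi_\theta-t_\theta R_\rho=a(\pi_L-t_LR_\rho)+bR_\rho=(a-b)R_L+bR_H.
\]
This extends to $J$ by continuity. Dividing by the price gives the identity in (B), with $f_1(\theta)=a-b$ and $f_2(\theta)=b$. Both weights are nonnegative, because $R_L'(p_H)<0<R_H'(p_L)$ and
\[
f_1(\theta)R_L'(p_H)=R_\theta'(p_H)\le0,\qquad f_2(\theta)R_H'(p_L)=R_\theta'(p_L)\ge0.
\]
This proves (B). \qed

\subsection{Proof of Lemma~\ref{lem:suff}}

By (B) and \eqref{eq:Vprime}, the function $V_\theta-f_1(\theta)V_L-f_2(\theta)V_H$ is a constant $\gamma(\theta)$ on $J$. This constant is $\alpha$ times the same combination of consumer surpluses. The curves $D_L$ and $D_H$ are linearly independent on $J$, as their monopoly prices differ. So Assumption~\ref{ass:2} makes $f_1$, $f_2$, and $\gamma$ continuous on the compact set $\Theta$.

For any market $\mu$, put $a=\int f_1\dd\mu$ and $b=\int f_2\dd\mu$. Then $R_\mu=aR_L+bR_H$ on $J$, with $a,b\ge0$, and $a+b>0$ because $R_\mu(p_L)>0$. So $\mu$ has the same price as the two-type market in which $\theta_H$ has share $b/(a+b)$, and
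\[
W(\mu)=(a+b)\,w\!\left(\frac{b}{a+b}\right)+\int\gamma\dd\mu.
\]
The last term has the same expectation under all segmentations of a given prior. The first term is the perspective of $w$, so it is a continuous concave (convex) function of $(a,b)$. Since $(a,b)$ is linear in $\mu$, a refinement induces a mean-preserving spread of $(a,b)$. Jensen's inequality gives $\alpha$-IMB ($\alpha$-IMG). \qed

\end{document}
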